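\documentclass[reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, hyperref}

\newcommand{\fE}{\mathcal{E}}
\newcommand{\fT}{\mathcal{T}}
\newcommand{\fW}{\mathcal{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Restriction to a hyperbolic cone by cubing]{A short proof of Fourier restriction to a hyperbolic cone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short deduction of Bruce's scaling line restriction theorem for the hyperbolic cone in $\R^4$ from Lee's bilinear estimate. The idea is to expand the cube of the extension operator instead of its square. The strong type bound then follows directly, with no orthogonality and no inverse theorem.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the truncated hyperbolic cone
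\begin{align*}
\Gamma := \bigg\{\bigg(\zeta,\sigma,\frac{\zeta_1\zeta_2}{\sigma}\bigg) : (\zeta,\sigma) \in D\bigg\} \subseteq \R^4, \qquad D := [-1,1]^2 \times [1,2],
\end{align*}
and its extension operator
\begin{align*}
\fE F(x) := \int_D e^{ix\cdot(\zeta,\sigma,\frac{\zeta_1\zeta_2}{\sigma})}F(\zeta,\sigma)\,d\zeta\, d\sigma, \qquad x \in \R^4.
\end{align*}
Boundedness of $\fE$ from $L^p$ to $L^{2q}$ is due to Greenleaf \cite{Greenleaf} when $q \geq 2$ and $p \geq q'$, and to Lee \cite{Lee} when $q > 3/2$ and $p > q'$. Bruce \cite{Bruce} supplied the missing segment of the scaling line $p = q'$, so that the theory for $\Gamma$ matches Wolff's for the light cone in $\R^4$ \cite{Wolff}. We give a new proof of Bruce's result.

\begin{theorem}[Bruce \cite{Bruce}]\label{main}
If $3/2 < q < 2$, then $\|\fE F\|_{2q} \lesssim \|F\|_{q'}$ for every $F \in L^{q'}(D)$.
\end{theorem}

The proof in \cite{Bruce} is modeled on Stovall's work \cite{Stovall} on the hyperbolic paraboloid. It reduces to characteristic functions, sorts sets by fiber length, describes the near-extremal sets through a five-step decomposition, and reassembles the pieces by Littlewood--Paley theory and a quadrilinear expansion. Stovall's scheme also underlies the later scaling line results in \cite{BOS21, BOS26, CS}. Alternatively, one can slice $\Gamma$ into hyperbolic paraboloids \cite{Nicola}, but the estimates available for those (\cite{Stovall} combined with \cite{GLX}; see \cite{BOS26}) give only $q > 11/7$ and rest on the same scheme. None of these steps is needed below. Apart from Lee's bilinear theorem, which is also the input in \cite{Bruce}, we use only the Riesz--Thorin theorem and the Hardy--Littlewood--Sobolev inequality on the line.

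\medskip
\noindent {\bf Terminology and notation.} Implicit constants in $\lesssim$ depend only on the exponents involved. A \emph{tile} is a product $I \times J$ of dyadic intervals, that is, of intervals $[n2^{j},(n+1)2^{j})$ with $n,j \in \Z$. The set of all tiles is $\fT$. We write $I^*$ for the $11$-fold dilate of $I$ about its center and set $(I \times J)^* := I^* \times J^*$. Two intervals are \emph{separated} if their closures are disjoint. Tiles $I \times J$ and $I' \times J'$ are \emph{separated} if both $I,I'$ and $J,J'$ are.

Tiles will live in the variable $\omega = \zeta/\sigma$, in which translations are symmetries of the cone. For $f \in L^1(\R^2 \times [1,2])$ and $S \subseteq \R^2$, we therefore define $f_S := f\chi_{S \times [1,2]}$ and
\begin{align*}
Tf(x) := \int_{\R^2 \times [1,2]} e^{i\sigma x\cdot(\omega_1,\omega_2,1,\omega_1\omega_2)}f(\omega,\sigma)\,d\omega\, d\sigma.
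\end{align*}
If $F$ is a function on $D$, extended by zero, then
\begin{align}\label{change}
\fE F = Tf, \quad\text{where}\quad f(\omega,\sigma) := \sigma^2F(\sigma\omega,\sigma).
\end{align}
This $f$ is again supported in $D$, and $\|F\|_p \leq \|f\|_p \leq 4\|F\|_p$ for all $p \geq 1$.

\medskip
\noindent {\bf Outline of the proof.} We need Lee's theorem for just one pair of squares (compare \cite[Theorem 1.2]{Bruce}).

\begin{theorem}[Lee \cite{Lee}]\label{lee}
Let $r > 3/2$. If $F,G \in L^2(D)$ are supported in $[\frac12,1]^2 \times [1,2]$ and $[-1,-\frac12]^2 \times [1,2]$, respectively, then
\begin{align*}
\|\fE F\,\fE G\|_r \lesssim \|F\|_2\|G\|_2.
\end{align*}
\end{theorem}

In Section \ref{sec2}, we rescale this estimate to pairs of separated tiles. The usual next step is a Whitney expansion of $(Tf)^2$, and the difficulty is then to sum over the shapes of the tiles. We expand $(Tf)^3$ instead, because the condition $q > 3/2$ says exactly that
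\begin{align*}
q' < 3 < 2q.
\end{align*}
In Section \ref{sec3}, we construct a Whitney decomposition into triples of tiles, each of which contains a separated pair. Since $3 < 2q$, the terms of the expansion can be added by the triangle inequality in $L^{2q/3}$. This leads to an $\ell^3$ sum over all tiles, and since $q' < 3$, that sum is controlled by $\|f\|_{q'}$, as we show in Section \ref{sec4}. In Section \ref{sec5}, we estimate each term by applying Lee's theorem to the separated pair and the unknown operator norm $A$ to the third factor. The result is $A^3 \lesssim A^\theta$ for some $\theta < 1$.

Several of the ingredients have precedents. The use of Whitney decompositions and rescaling comes from Tao, Vargas and Vega \cite{TVV}, and its two-parameter form from Lee \cite{Lee} and Vargas \cite{Vargas}. Multilinear Whitney decompositions were used for other purposes by Ramos \cite{Ramos} and by Biswas and Stovall \cite{BS}. Inequalities like Lemma \ref{sum} are familiar from refined Strichartz estimates \cite{BV, RV}. Feeding a linear estimate back into a multilinear expansion through interpolation goes back to Drury's work on curves \cite{Drury}. To our knowledge, the cubic expansion has not been used before to pass from bilinear to linear estimates on hyperbolic surfaces.

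\section{Extensions from separated tiles}\label{sec2}

We first put Theorem \ref{lee} into scale-invariant form.

\begin{lemma}\label{bilinear}
Let $r > 3/2$, and let $\tau,\kappa$ be separated tiles that are translates of each other, with $\kappa \subseteq \tau^*$. If $f,g \in L^2$ are supported in $\tau \times [1,2]$ and $\kappa \times [1,2]$, respectively, then
\begin{align*}
\|Tf\,Tg\|_r \lesssim |\tau|^{1-\frac2r}\|f\|_2\|g\|_2.
\end{align*}
\end{lemma}

\begin{proof}
Consider a map $L\omega = (c_1+\lambda_1\omega_1,\,c_2+\lambda_2\omega_2)$ with $\lambda := |\lambda_1\lambda_2| > 0$, and put $f^L(\omega,\sigma) := f(L\omega,\sigma)$. Substitution gives $Tf(x) = \lambda\, Tf^L(Mx)$, where
\begin{align*}
Mx := \big(\lambda_1(x_1+c_2x_4),\ \lambda_2(x_2+c_1x_4),\ x_3+c_1x_1+c_2x_2+c_1c_2x_4,\ \lambda_1\lambda_2x_4\big).
\end{align*}
As $|\det M| = \lambda^2$, we have
\begin{align}\label{scaling}
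\frac{\|Tf\,Tg\|_r}{\|f\|_2\|g\|_2} = \lambda^{1-\frac2r}\,\frac{\|Tf^L\,Tg^L\|_r}{\|f^L\|_2\|g^L\|_2}.
\end{align}
We may therefore assume that $\tau = [0,1)^2$, which leaves finitely many choices of $\kappa$.

Take any $(\omega,\sigma) \in \overline{\tau} \times [1,2]$ and $(\omega',\sigma') \in \overline{\kappa} \times [1,2]$. Since $\omega_1 \neq \omega_1'$ and $\omega_2 \neq \omega_2'$, there is a map $L$ as above with $\sigma L^{-1}\omega = (\frac34,\frac34)$ and $\sigma' L^{-1}\omega' = (-\frac34,-\frac34)$. By \eqref{change}, \eqref{scaling}, and Theorem \ref{lee}, the desired bound holds for functions supported in small enough neighborhoods of these two points. By compactness, we can cut $\tau \times [1,2]$ and $\kappa \times [1,2]$ into finitely many boxes so that the bound holds for each pair of boxes. The triangle inequality finishes the proof.
\end{proof}

\section{A Whitney decomposition into triples of tiles}\label{sec3}

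Three points of the plane that do not lie on one horizontal or vertical line include two that differ in both coordinates. The next lemma is a dyadic version of this fact.

\begin{lemma}\label{whitney}
There is a family $\fW$ of triples $(\tau_1,\tau_2,\tau_3)$ of tiles such that
\begin{enumerate}
\item[(i)] the sets $\tau_1 \times \tau_2 \times \tau_3$ partition $(\R^2)^3$ up to a null set;
\item[(ii)] the tiles in a triple are translates of one another, and $\tau_i \subseteq \tau_j^*$ for all $i,j$;
\item[(iii)] every triple contains two separated tiles.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a dyadic cube $I_1 \times I_2 \times I_3 \subseteq \R^3$ \emph{good} if $I_i$ and $I_j$ are separated for at least two of the three pairs $\{i,j\} \subseteq \{1,2,3\}$. If $u \in \R^3$ lies off the line $u_1 = u_2 = u_3$, then $u_i \neq u_j$ for at least two pairs. Hence all sufficiently small dyadic cubes containing $u$ are good, while no sufficiently large one is. The maximal good cubes thus partition the complement of the line.

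Let $I_1 \times I_2 \times I_3$ be a maximal good cube. Its parent is not good, so among the parents of $I_1,I_2,I_3$, at least two pairs are equal or adjacent. The union of the three parents is then an interval of length at most $6|I_1|$, and so $I_i \subseteq I_j^*$ for all $i,j$.

Now let $\fW$ consist of the triples $(I_1 \times J_1,\,I_2 \times J_2,\,I_3 \times J_3)$ for which $I_1 \times I_2 \times I_3$ and $J_1 \times J_2 \times J_3$ are maximal good cubes. Properties (i) and (ii) follow from the above. Of the three pairs $\{i,j\}$, at least two have $I_i,I_j$ separated and at least two have $J_i,J_j$ separated. Some pair has both properties, which is (iii).
\end{proof}

\section{Sums over tiles}\label{sec4}

Here we bound a sum over tiles of all shapes and positions by a fractional integral.

\begin{lemma}\label{sum}
If $1 < a < b < \infty$ and $h \in L^a(\R^2)$ is nonnegative, then
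\begin{align*}
\sum_{\tau \in \fT}\bigg(|\tau|^{\frac1a-1}\int_{\tau^*}h\bigg)^b \lesssim \|h\|_a^b.
\end{align*}
\end{lemma}

\begin{proof}
Let $\alpha := \frac1a-\frac1b \in (0,1)$, and let $R_i$ denote convolution with $|y_i|^{\alpha-1}$ in the variable $y_i$. The left-hand side equals
\begin{align*}
\int_{\R^2}\sum_{\tau \ni y}\bigg(|\tau|^{\alpha-1}\int_{\tau^*}h\bigg)^b dy \leq \int_{\R^2}\bigg(\sum_{\tau \ni y}|\tau|^{\alpha-1}\int_{\tau^*}h(z)\,dz\bigg)^b dy.
\end{align*}
Exactly one dyadic interval $I$ of each length contains $y_i$, and $z_i \in I^*$ forces $|I| \geq |y_i-z_i|/11$. Summing two geometric series, we get
\begin{align*}
\sum_{\tau \,:\, y \in \tau,\ z \in \tau^*}|\tau|^{\alpha-1} \lesssim |y_1-z_1|^{\alpha-1}|y_2-z_2|^{\alpha-1}.
\end{align*}
It therefore suffices to bound $\|R_1R_2h\|_b$. By the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{Stein}, convolution with $|\cdot|^{\alpha-1}$ maps $L^a(\R)$ boundedly to $L^b(\R)$. Using this in each variable, with Minkowski's inequality in between, we obtain
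\[
\|R_1R_2h\|_b \lesssim \big\|\|R_2h\|_{L^a_{y_1}}\big\|_{L^b_{y_2}} \leq \big\|\|R_2h\|_{L^b_{y_2}}\big\|_{L^a_{y_1}} \lesssim \|h\|_a. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}

We now combine the three lemmas. Fix $3/2 < q < 2$, and choose $q_1 \in (q,2)$ so close to $q$ that the exponent $r$ defined by
\begin{align}\label{holder}
\frac1r+\frac1{2q_1} = \frac3{2q}
\end{align}
exceeds $3/2$. This is possible because $r \to q$ as $q_1 \to q$. With $p := q'$ and $s := q_1'$, we have
\begin{align*}
2 < s < p < 3 < 2q.
\end{align*}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B \subseteq \R^4$ be a ball, and let $A$ be the norm of $T : L^p(D) \to L^{2q}(B)$. It is finite because $\|Tf\|_\infty \leq \|f\|_1$. By \eqref{change} and monotone convergence, it suffices to show that $A \lesssim 1$ uniformly in $B$.

Riesz--Thorin interpolation between the bound $A$ and the bound $\|Tf\|_\infty \leq \|f\|_1$ gives
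\begin{align}\label{interp}
\|Tg\|_{L^{2q_1}(B)} \leq A^\theta\|g\|_s \quad\text{for all } g \in L^s(D), \qquad \theta := q/q_1 < 1.
\end{align}

Let $f \in L^p(D)$. The cube $(Tf(x))^3$ is an absolutely convergent integral over $(\R^2 \times [1,2])^3$, so Lemma \ref{whitney}(i) gives the pointwise identity
\begin{align}\label{expand}
(Tf)^3 = \sum_{(\tau_1,\tau_2,\tau_3) \in \fW}Tf_{\tau_1}\,Tf_{\tau_2}\,Tf_{\tau_3}.
\end{align}
Fix a triple and write $\tau := \tau_1$. By Lemma \ref{whitney}(ii) and (iii), we can list its tiles as $\kappa_1,\kappa_2,\kappa_3$ so that Lemma \ref{bilinear} applies to $\kappa_1,\kappa_2$. All three lie in $\tau^*$ and have area $|\tau|$. We use H\"older's inequality with \eqref{holder}, then Lemma \ref{bilinear} and \eqref{interp}, and then the bound $\|f_{\kappa_i}\|_2 \leq |\tau|^{\frac12-\frac1s}\|f_{\tau^*}\|_s$:
\begin{align*}
\|Tf_{\tau_1}\,Tf_{\tau_2}\,Tf_{\tau_3}\|_{L^{2q/3}(B)} &\leq \|Tf_{\kappa_1}\,Tf_{\kappa_2}\|_r\,\|Tf_{\kappa_3}\|_{L^{2q_1}(B)}\\
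&\lesssim A^\theta|\tau|^{1-\frac2r}\|f_{\kappa_1}\|_2\|f_{\kappa_2}\|_2\|f_{\kappa_3}\|_s\\
&\leq A^\theta|\tau|^{2-\frac2r-\frac2s}\|f_{\tau^*}\|_s^3.
\end{align*}
By \eqref{holder}, the exponent is $2-\frac2r-\frac2s = \frac3{q_1}-\frac3q = \frac3p-\frac3s$.

By Lemma \ref{whitney}(ii), each tile occurs as $\tau_1$ in at most $11^4$ triples. Since $2q/3 > 1$, we may apply the triangle inequality to \eqref{expand}. With $h(\omega) := \int_1^2|f(\omega,\sigma)|^s\,d\sigma$, this yields
\begin{align*}
\|Tf\|_{L^{2q}(B)}^3 \lesssim A^\theta\sum_{\tau \in \fT}\bigg(|\tau|^{\frac sp-1}\int_{\tau^*}h\bigg)^{\frac3s} \lesssim A^\theta\|h\|_{p/s}^{3/s} \leq A^\theta\|f\|_p^3.
\end{align*}
The second step is Lemma \ref{sum} with $a = p/s$ and $b = 3/s$, which applies because $s < p < 3$. The third is H\"older's inequality in $\sigma$.

Taking the supremum over $\|f\|_p \leq 1$, we find that $A^3 \lesssim A^\theta$, with a constant independent of $B$. As $A$ is finite and $\theta < 3$, we conclude that $A \lesssim 1$.
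\end{proof}

\end{document}
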